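\documentclass[11pt]{article}
\usepackage[numbers]{natbib}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage[shortlabels]{enumitem}
\usepackage[capitalise]{cleveref}

\renewcommand{\succeq}{\succcurlyeq}
\newcommand{\comp}[1]{\overline{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\fav}{\mathsf{top}}
\newcommand{\apv}{\mathsf{apv}}
\newcommand{\TVC}{\mathbb{TVC}}
\newcommand{\pluveto}{\textsc{PluralityVeto}\xspace}
\newcommand{\thrveto}{\textsc{ThresholdVeto}\xspace}
\newcommand{\apvveto}[1]{\ensuremath{#1}-\textsc{ApprovalVeto}\xspace}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{\thrveto: Full Proportional Veto Power \\ at Optimal Metric Distortion}
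\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much social welfare must be given up to protect minorities in a ranked-choice election with $n$ voters and $m$ candidates.
Kizilkaya and Kempe showed that \apvveto{k} has metric distortion at most $2k+1$ and satisfies the $k$-mutual minority criterion.
This criterion covers only \emph{solid} coalitions, and lets each veto fewer than $k$ candidates, however large $m$ is.
They asked for the optimal trade-off, and for guarantees that do not depend on solidity.

We show that the same distortion is compatible with much stronger protection.
For every $k \ge 2$, a simple rule with distortion $2k+1$ gives \emph{every} coalition of more than $n/k$ voters, solid or not, Moulin's \emph{full} proportional veto power.
No rule with this property has smaller distortion.
If the same power is given only to solid coalitions of more than $n/\ell$ voters, the optimal distortion is $2\ell-1$, which is also the optimum under the $\ell$-mutual minority criterion.
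In both settings, the same rule is optimal among deterministic rules for the egalitarian objective and for every percentile objective.
\end{abstract}

\begin{quote}
\emph{The most certain test by which we judge whether a country is really free is the amount of security enjoyed by minorities.}

\hfill Lord Acton (The History of Freedom in Antiquity)
\end{quote}

\section{Introduction}
\label{sec:intro}

A voting rule should serve the electorate as a whole without forcing a very bad outcome on a sizable group.
The classical form of the second demand is the \emph{proportional veto principle} of \citet{Moulin81}: a coalition that makes up a fraction $t$ of the voters may exclude any fraction smaller than $t$ of the candidates.
A standard measure for the first is \emph{metric distortion} \citep{ABEPS18}.
Voters and candidates lie in an unknown metric space, voters rank candidates by distance, and one takes the worst-case ratio between the total distance to the winner and to the best candidate.
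The two demands conflict.
Distortion $3$ is achievable \citep{GHS20,KK22}, but the proportional veto principle forces distortion $2m-1$.

\citet{KK25} interpolate between these extremes by \emph{scaling down} veto power.
Their $\ell$-mutual minority criterion concerns \emph{solid} coalitions, whose members all place the same set $S$ at the bottom of their rankings.
Such a coalition may exclude $S$ if its share of the voters exceeds $|S|/\ell$.
They prove that \apvveto{k} satisfies the criterion for $\ell=k$, and their main theorem determines its distortion: $2\min(k+1,m)-1$ for the total distance, $5$ for the $\alpha$-percentile distance if $\alpha \ge k/(k+1)$ (and unbounded otherwise), and $3$ for the maximum distance.

When there are many candidates, this protection is modest.
Suppose that $60\%$ of the voters share one ranking, the other $40\%$ hold the reverse ranking, and $m \ge 2k$.
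Then \apvveto{k} elects one of the minority's $k$ worst candidates.
Under Moulin's principle, the minority could exclude almost $40\%$ of all candidates.

We interpolate in the manner of an \emph{electoral threshold} instead.
Small coalitions get no veto power, and all others keep their full proportional power.
The \emph{threshold veto core} $\TVC_{k,\ell}$ is the set of candidates that are blocked, in Moulin's sense,
\begin{itemize}[leftmargin=17pt,itemsep=0pt,topsep=2pt]
\item by no coalition of more than $n/k$ voters, and
\item by no solid coalition of more than $n/\ell$ voters.
\end{itemize}
For $k=1$, the first condition is void.
The rule \thrveto deletes all candidates outside $\TVC_{k,\ell}$ and runs \pluveto \citep{KK22} on the rest.

\paragraph{Our Contributions}
We determine the price of this protection under all three objectives.

\begin{theorem} \label{thm:main}
Let $k$ and $\ell \ge 2$ be real numbers with $k=1$ or $2 \le k \le \ell$.
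Every winner of \thrveto lies in $\TVC_{k,\ell}$, and the following hold:
\begin{enumerate}[1.,itemsep=0pt,topsep=2pt,leftmargin=0.6cm]
\item Its utilitarian distortion is at most $\max(2k+1,\,2\ell-1)$.
\item For $\alpha \ge 1-\frac1\ell$, its $\alpha$-percentile distortion is at most $5$ if $\alpha \ge 1-\frac{1}{2k}$, and at most $7$ otherwise.
\item Its egalitarian distortion is at most $3$.
\item No deterministic rule that selects from $\TVC_{k,\ell}$ improves any of these bounds over all elections. For $\alpha<1-\frac1\ell$, every such rule has unbounded $\alpha$-percentile distortion.
\end{enumerate}
\end{theorem}

Two choices of parameters compare directly with the main theorem of \citep{KK25}.
\begin{itemize}[leftmargin=17pt,itemsep=2pt,topsep=2pt]
\item \emph{Same distortion, more protection ($\ell=k+1 \le m$).}
The utilitarian and egalitarian bounds remain $2k+1$ and $3$.
Now every coalition of more than $n/k$ voters has full proportional veto power, with no solidity assumption, and so does every solid coalition of more than $n/(k+1)$ voters.
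The only loss is that the percentile bound rises from $5$ to $7$ for $\frac{k}{k+1} \le \alpha < 1-\frac1{2k}$, and this loss is unavoidable.
\item \emph{The $\ell$-mutual minority criterion, with less distortion ($k=1$).}
The utilitarian bound drops from $2\ell+1$ to $2\ell-1$ for $\ell<m$, and the percentile bound of $5$ extends from $\alpha \ge \frac{\ell}{\ell+1}$ to $\alpha \ge \frac{\ell-1}{\ell}$.
For every $m \ge \ell$, neither the value $2\ell-1$ nor this range can be improved under the criterion.
This answers the main open question of \citep{KK25}.
\end{itemize}

The case $k=1$ has a short proof, since a solid coalition prefers every surviving candidate to every candidate it deletes.
The difficulty lies in arbitrary coalitions, for which this fails.
There, we use the metric to construct an auxiliary candidate close to the optimum.
If this candidate survives, \pluveto does nearly as well.
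If it is blocked, the blocking coalition certifies that the optimum is itself expensive.
The construction also yields a polynomial-time rule with the optimal utilitarian bound (\cref{apx:algorithm}).

\paragraph*{Related Work}
The closest work is \citep{KK25}, from which we take the question, the mutual minority criterion, and the percentile lower bound of $5$.
\citet{KN20} measure the veto power of solid coalitions under many classical rules.
Our main tool is the matching lemma of \citet{GHS20}, which \citet{KK22,KK23} made constructive and connected to the veto core (see also \citep{Peters23}).

Several ingredients of our proofs have precedents.
\citet{GLS23} prune the candidate set before running \pluveto, in order to control distortion for normalized utilities.
\citet{BFGT24} place extra weight on one distinguished candidate in a weighted veto core.
Our description of a metric by distances to the optimum follows the biased metrics of \citep{CR22,CRWW24}, and bounding distortion along short chains of pairwise comparisons goes back to \citep{ABEPS18,MW19}.

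Among recent papers, \citet{MK26} extend the proportional veto core to rankings and relate it to almost-solid coalitions, and \citet{DKVBHB26} vary veto budgets in a model of collective consent.
A preprint of \citet{Rossi26} on regularizing the veto core also cites \citep{KK25}.
Its text was not available to us, so we cannot rule out an overlap.
In particular, we claim no priority for \cref{prop:approval} or for the value $2\ell-1$ under the $\ell$-mutual minority criterion.
We know of no earlier distortion bound, independent of $m$, under full proportional veto power for all coalitions above a fixed threshold.

\section{Preliminaries}
\label{sec:prelims}

An \emph{election} has a set $V$ of $n$ voters, a set $C$ of $m \ge 2$ candidates, and a strict ranking $\succ_v$ of $C$ for each voter $v$.
We write $a \succeq_v c$ if $a \succ_v c$ or $a=c$.
For a coalition $T \subseteq V$, the notation $A \succ_T B$ means that each voter in $T$ prefers each member of $A$ to each member of $B$.
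The favorite of $v$ in $X \subseteq C$ is $\fav_X(v)$.
Complements are denoted by a bar, and $y^+=\max(y,0)$.
We measure sets by their shares $p(T)=|T|/n$ and $q(A)=|A|/m$, and $\E$ denotes the average over voters.

\subsection{Proportional Veto Core}

\begin{definition}[Blocking \citep{Moulin81}]
A coalition $T$ \emph{blocks} a candidate $c$ with \emph{witness set} $A$ if $A \succ_T c$ and $p(T)+q(A)>1$.
It blocks $c$ \emph{solidly} if, in addition, $A \succ_T \comp{A}$.
The \emph{proportional veto core} is the set of candidates that no coalition blocks.
\end{definition}

All of our upper bounds rest on the following known facts.

\begin{lemma}[\citep{GHS20,KK22,KK23}] \label{lem:matching}
In every election, the following hold.
\begin{enumerate}[(a),itemsep=0pt,topsep=2pt]
\item For every probability distribution $q'$ on $C$, there are a candidate $z$ and a random pair $(v,c)$, with $v$ uniform on $V$ and $c$ distributed according to $q'$, such that $z \succeq_v c$ with probability $1$. Such a $z$ can be found in polynomial time.
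\item \pluveto runs in polynomial time. For its winner $w$, there is a permutation $\pi$ of $V$ with $w \succeq_v \fav_C(\pi(v))$ for all $v$.
\end{enumerate}
\end{lemma}

In part (a), if $A \succ_T z$, then the events $v \in T$ and $c \in A$ are disjoint. Hence
\begin{equation} \label{eq:hall}
A \succ_T z \quad\Longrightarrow\quad p(T)+q'(A) \le 1 .
\end{equation}
Taking $q'=q$ shows that the proportional veto core is non-empty.

\section{Minority Protection}
\label{sec:minority}

For the rest of the paper, $k$ and $\ell$ are as in \cref{thm:main}, and $\tau=1/k$.

\begin{definition}[Threshold Veto Core]
The set $W=\TVC_{k,\ell}$ consists of the candidates that are not blocked by any coalition $T$ with $p(T)>\tau$, and not solidly blocked by any coalition $T$ with $p(T)>1/\ell$.
The rule \thrveto runs \pluveto on the election restricted to $W$.
\end{definition}

The set $W$ contains the proportional veto core, so the rule is well defined.
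We use membership in $W$ through the next lemma.

\begin{lemma} \label{lem:core}
Let $w \in W$.
\begin{enumerate}[(a),itemsep=0pt,topsep=2pt]
\item If a coalition $T$ with $p(T)>1/\ell$ solidly blocks $z$, then $w \succ_T z$.
\item For $A \subseteq C$, let $N(A)=\{v \mid w \succeq_v c \text{ for some } c \in A\}$. Then $p(N(A)) \ge \min(1-\tau,\,q(A))$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the witness set must contain $w$, or else $T$ would solidly block $w$ as well.
In (b), the set $T=\comp{N(A)}$ satisfies $A \succ_T w$, so $p(T) \le \tau$ or $p(T)+q(A) \le 1$.
\end{proof}

We next relate $W$ to the criterion of \citet{KK25}.

\begin{definition}[$\ell$-Mutual Minority Criterion \citep{KK25}]
Let $\ell \le m$. A candidate \emph{violates} the criterion if it lies in a set $S$ such that $\comp{S} \succ_T S$ for some coalition $T$ with $p(T)>|S|/\ell$.
\end{definition}

Such a coalition has $p(T)>1/\ell$ and $p(T)>q(S)$, so it solidly blocks every member of $S$ with witness set $\comp{S}$.
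Therefore all members of $W$ satisfy the criterion.

For this weaker criterion alone, a sharper analysis of the rule in \citep{KK25} already suffices.
For an integer $j$, let $\apv_j(A)$ be the number of pairs $(v,c)$ with $c \in A$ among the top $j$ choices of $v$.
By \citep{KK23}, the possible winners of \apvveto{j} are the candidates $c$ for which there is no pair $(T,A)$ with $A \succ_T c$ and $p(T)+\apv_j(A)/(nj)>1$.

\begin{proposition} \label{prop:approval}
For $j<m$, every possible winner of \apvveto{j} satisfies the $(j+1)$-mutual minority criterion.
\end{proposition}

\begin{proof}
Let $\comp{S} \succ_T S$ with $t=p(T)>|S|/(j+1)$.
Each voter in $T$ ranks a member of $S$ last, and so has at most $|S|-1$ members of $S$ among the top $j$.
Hence $\apv_j(S) \le n(|S|-t)<njt$, that is, $t+\apv_j(\comp{S})/(nj)>1$.
So no member of $S$ can win.
\end{proof}

The case $j=1$ was noted in \citep{KK25}.
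Together with the bounds proved there, \cref{prop:approval,lem:lb-solid} show that \apvveto{(\ell-1)} has optimal utilitarian distortion under the $\ell$-mutual minority criterion, for every integer $2 \le \ell \le m$.
As the example in the introduction shows, it need not select from $W$.

\section{Metric Distortion}
\label{sec:distortion}

We first fix notation and construct the auxiliary candidates, and then treat the three objectives in turn.

\subsection{Framework}

A pseudo-metric $d$ on $V \cup C$ is \emph{consistent} if $a \succ_v c$ implies $d(v,a) \le d(v,c)$.
The \emph{utilitarian} cost of $c$ is $\cost^+(c)=\sum_v d(v,c)$.
For $\alpha \in [0,1)$, the \emph{$\alpha$-percentile} cost $\cost^\alpha(c)$ is the $(\lfloor \alpha n \rfloor+1)$-th smallest of the distances $d(v,c)$.
The \emph{egalitarian} cost is the largest of these distances.
A candidate has \emph{distortion} at most $\beta$ for an objective if, in every consistent $d$, its cost is at most $\beta$ times the cost of every candidate $c^*$.

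Fix a consistent $d$ and a candidate $c^*$, and define
\[
x(v)=d(v,c^*), \qquad \mu=\E x, \qquad r(c)=\tfrac12\, d(c,c^*), \qquad g_a(v)=\min\{r(c) \mid a \succeq_v c\}.
\]

\begin{lemma} \label{lem:metric}
For all voters $v$ and candidates $a,a'$, the following hold.
\begin{enumerate}[(a),itemsep=0pt,topsep=2pt]
\item $0 \le g_a(v) \le r(a)$. If $a \succeq_v a'$, then $g_a(v) \le g_{a'}(v)$. In particular, $g_a(v)=0$ if $a \succeq_v c^*$.
\item $d(v,a) \le x(v)+2g_a(v)$ and $r(a) \le x(v)+g_a(v)$.
\item Let $w$ win \pluveto on the election restricted to $X \subseteq C$. There is a permutation $\pi$ of $V$ such that $g_w(v) \le x(\pi(v))+g_z(\pi(v))$ for all $v \in V$ and $z \in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the definition.
For (b), let $c$ attain the minimum in $g_a(v)$.
Then $d(v,a) \le d(v,c) \le x(v)+2r(c)$, and $2r(a) \le x(v)+d(v,a)$.
For (c), take $\pi$ from \cref{lem:matching}(b), and let $v'=\pi(v)$ and $a=\fav_X(v')$.
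Then $g_w(v) \le r(a) \le x(v')+g_a(v') \le x(v')+g_z(v')$.
\end{proof}

Order the candidates as $c_1=c^*,c_2,\ldots,c_m$ by non-decreasing $r$.
For $s,u \in [0,1)$, let
\[
Q(s)=r(c_{\lfloor sm \rfloor+1}), \qquad Y(u)=\int_0^u Q(s)\,ds .
\]
Let $q_u$ be the distribution of the following random candidate: draw $s \in [0,1)$ uniformly, and take $c_{\lfloor sm \rfloor+1}$ if $s<u$ and $c^*$ otherwise.
Thus $q_u$ keeps the part of $q$ of mass $u$ nearest to $c^*$, and moves the rest onto $c^*$.
Let $z_u$ be a candidate given by \cref{lem:matching}(a) for $q_u$.

\begin{lemma} \label{lem:aux}
Let $z=z_u$.
\begin{enumerate}[(a),itemsep=0pt,topsep=2pt]
\item A share of at least $1-u$ of the voters have $z \succeq_v c^*$.
\item $\E f(g_z) \le \int_0^u f(Q(s))\,ds$ for every non-decreasing $f$ with $f(0)=0$.
\item If a coalition blocks $z$, then its witness set contains some $c_i$ with $i>um$. This candidate has $r(c_i) \ge Q(u)$.
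\end{enumerate}
\end{lemma}

\begin{proof}
The random pair $(v,c)$ of \cref{lem:matching}(a) satisfies $z \succeq_v c$, and hence $g_z(v) \le r(c)$.
This gives (a) and (b).
If a witness set $A$ contained only candidates $c_i$ with $i \le um$, then $q_u(A) \ge q(A)$, contradicting \eqref{eq:hall}.
\end{proof}

\subsection{Utilitarian Metric Distortion}
\label{sec:util}

\begin{theorem} \label{thm:util}
Every winner $w$ of \thrveto has utilitarian distortion at most $\max(2k+1,\,2\ell-1)$.
\end{theorem}

If $r(w)=0$, then $w$ and $c^*$ have equal cost.
Otherwise, scale $d$ so that $r(w)=1$, and write $g=g_w$.
By \cref{lem:metric}, we have $0 \le g \le 1$ and $x \ge 1-g$, and $\cost^+(w) \le n(\mu+2\E g)$.
It therefore suffices to prove
\begin{equation} \label{eq:goal}
\E g \le \max(k,\,\ell-1) \cdot \mu .
\end{equation}

For $k=1$, this takes two steps.
If $c^* \in W$, then \cref{lem:metric}(c) with $z=c^*$ gives $\E g \le \mu$.
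Otherwise, by \cref{lem:core}(a), more than $n/\ell$ voters prefer $w$ to $c^*$.
These voters have $g=0$ and $x \ge 1$, so $\E g \le 1-1/\ell$ and $\mu \ge 1/\ell$.

Now let $k \ge 2$, so that $\tau \le 1/2$.
We will use a candidate $z_u$ in place of $c^*$.
The choice of $u$ is delicate: a small $u$ makes $z_u$ easy to block, while a large $u$ lets it drift away from $c^*$.
The next lemma, which concerns only the step function $Q$, makes the choice.

\begin{lemma} \label{lem:choice}
There is a $u \in [0,1/3]$ such that
\begin{equation} \label{eq:small}
Q<\tfrac35 \text{ on } [0,u), \qquad Y(u) \le \tfrac15(1-u),
\end{equation}
and at least one of the following holds.
\begin{enumerate}[(I),itemsep=0pt,topsep=2pt]
\item $Q(u) \ge 3/5$.
\item There are $b \in [u,1/3]$, $R_0 \ge 0$, and a function $\Theta \ge \max(Q,R_0)$ on $[0,b]$ such that $R=Q(u)$ satisfies $R_0 \le R \le \frac53 R_0$, and
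\begin{align}
\int_0^u \Theta &\le (1-b)(R-R_0), \label{eq:env1}\\
1-3b+3\int_0^b \Theta &\le 2(1-b)R_0 . \label{eq:env2}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b$ be the largest value of $u \in [0,1/3]$ that satisfies \eqref{eq:small}.
All smaller values satisfy \eqref{eq:small} too.
If $Q(b) \ge 3/5$, take $u=b$.
Otherwise, since $Q$ is a right-continuous step function, we have $b=1/3$ or $Y(b)=(1-b)/5$.

Define
\[
\varphi(y)=1+y+\tfrac35y^2, \qquad \Phi(y)=\int_0^y \varphi=y+\tfrac12y^2+\tfrac15y^3 .
\]
On $[0,1/2]$, we have $1 \le \varphi<5/3$ and $\Phi \le \varphi-1<2/3$.
Let $u$ maximize $Q(s)/\varphi(s/(1-b))$ over $s \in [0,b]$; the maximum is attained at a multiple of $1/m$.
Let $R_0$ be the maximum value, and put $\Theta(s)=R_0\,\varphi(s/(1-b))$.
Then $\Theta \ge \max(Q,R_0)$ and $R=\Theta(u)$.
Since $s/(1-b) \le 1/2$, the bounds on $\varphi$ give $R_0 \le R \le \frac53R_0$, and $\Phi \le \varphi-1$ gives \eqref{eq:env1}.

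Put $a=b/(1-b) \le 1/2$, so that $\int_0^b\Theta=(1-b)R_0\Phi(a)$.
After division by $1-b$, inequality \eqref{eq:env2} reads
\[
R_0\,\bigl(2-3\Phi(a)\bigr) \ge 1-2a .
\]
This holds if $b=1/3$, since the right-hand side is then $0$.
If $Y(b)=(1-b)/5$, then $R_0\Phi(a) \ge 1/5$, and it suffices to show $2-3\Phi(a) \ge 5(1-2a)\Phi(a)$.
Equivalently, we need
\[
h(a):=(4-5a)\Phi(a)=4a-3a^2-\tfrac{17}{10}a^3-a^4 \le 1 .
\]
The function $h$ is concave on $[0,1/2]$, with $h(0.44)<0.997$ and $0<h'(0.44)<0.032$.
Its tangent at $0.44$ shows that $h<0.997+0.032 \cdot 0.06<1$ on $[0,1/2]$.
\end{proof}

Fix $u$ as in \cref{lem:choice}, and write $z=z_u$, $e=g_z$, $\rho=r(z)$ and $Y=Y(u)$.
By \cref{lem:metric,lem:aux},
\begin{equation} \label{eq:e}
0 \le e \le \rho, \qquad x \ge \rho-e, \qquad \E e \le \min(Y,\,u\rho).
\end{equation}
The main step is to handle a large coalition that blocks $z$.

\begin{lemma} \label{lem:blocked}
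If a coalition $T$ with $t=p(T)>\tau$ blocks $z$, then $\mu \ge \tau\, \E g$.
\end{lemma}

\begin{proof}
Let $A$ be the witness set, let $N=N(A)$, and put $\eta=\min(1,\max_{c \in A} r(c))$.
By \cref{lem:aux}(c), $\eta \ge \min(1,Q(u))$.
Since $q(A)>1-t$ and $t>\tau$, \cref{lem:core}(b) gives $p(N) \ge 1-t$.
\cref{lem:metric} yields
\begin{equation} \label{eq:types}
x \ge \eta-e \ \text{ on } T, \qquad g \le \eta \ \text{ on } N, \qquad g \le e \ \text{ on } T \cap N .
\end{equation}
The last inequality holds because a voter in $T \cap N$ has $w \succeq_v c \succ_v z$ for some $c \in A$.

Applying \cref{lem:core}(b) to $\{c_1,\ldots,c_{\lfloor sm \rfloor+1}\}$ shows that $p(g \le Q(s)) \ge s$ for all $s \le 1/2$.
In other words, the quantile function of $g$ is at most $Q$ on $(0,1/2]$.
Consequently,
\begin{equation} \label{eq:quantile}
\E f(g) \ge \int_0^{s_0} f(Q(s))\,ds \qquad \text{for all non-increasing } f \ge 0 \text{ and all } s_0 \le \tfrac12 .
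\end{equation}
We distinguish two cases, according to how far the witness set reaches from $c^*$.

\medskip\noindent\textbf{Case 1: $\eta \ge 3/5$.}
By \eqref{eq:e}, \eqref{eq:types} and $x \ge 1-g$, every voter satisfies both
\[
x \ge \eta\ind_T+\rho\ind_{\comp T}-e \qquad\text{and}\qquad x \ge \eta\ind_T+(1-\eta)\ind_N-e .
\]
With $\zeta=\max(\rho,1-\eta)$, averaging gives
\[
\mu \ge t\eta+(1-t)\zeta-\min(Y,u\zeta).
\]
Next, $1-g \ge (1-\eta)\ind_{g \le \eta}+(\eta-g)^+$.
We have $p(g \le \eta) \ge p(N) \ge 1-t$.
Since $Q<\eta$ on $[0,u)$, inequality \eqref{eq:quantile} also gives $p(g \le \eta) \ge u$ and $\E(\eta-g)^+ \ge u\eta-Y \ge 0$.
Hence $\mu-\tau\E g \ge F(t)$, where
\[
F(t)=t\eta+(1-t)\zeta-\min(Y,u\zeta)-\tau+\tau(1-\eta)\max(1-t,u)+\tau(u\eta-Y).
\]
The function $F$ is affine on $[\tau,1-u]$ and on $[1-u,1]$, so we need only check three values.
By \eqref{eq:small}, we have $Y \le \frac35u$ and $Y \le \frac15(1-u)$.
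Averaging these with weights $\frac23$ and $\frac13$ gives $Y \le \frac1{15}+\frac u3$.
Therefore
\begin{align*}
F(1) &\ge \eta-\tau(1-u)-(1+\tau)Y \ge \tfrac1{10}+\tfrac u2-\tfrac32Y \ge 0,\\
F(1-u) &\ge (1-u)(\eta-\tau)-\tau Y \ge \tfrac1{10}(1-u)-\tfrac12Y \ge 0,\\
F(\tau) &\ge (1-\eta)(1-\tau-\tau^2-u)+\tau(u\eta-Y).
\end{align*}
The last line uses $(1-\tau-u)\zeta \ge (1-\tau-u)(1-\eta)$.
Its right-hand side is non-negative if $u \le 1-\tau-\tau^2$.
Otherwise, it is at least $\frac25(1-\tau-\tau^2-u)+\tau(\frac35u-Y)$.
This expression decreases in $\tau$, because $\frac35u \le \frac15$.
At $\tau=\frac12$, it equals $\frac1{10}(1-u)-\frac12Y \ge 0$.

\medskip\noindent\textbf{Case 2: $\eta<3/5$.}
Here $Q(u) \le \eta<3/5$, so alternative (II) of \cref{lem:choice} holds, and $R_0 \le R \le \eta$.
We prove the stronger bound $2\mu \ge \E g$.
We first find numbers $R' \in [R_0,R]$ and $\Delta \ge 0$, and a function $\hat e \ge 0$ on $V$, such that
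\begin{enumerate}[(i),itemsep=0pt,topsep=2pt]
\item $x \ge R'-\hat e$ on $T$, and $x \ge R'-\Delta-\hat e$ on $V$;
\item $3(R_0-g)^++2\hat e \ge 2\Delta$ on $T \cap N$;
\item $\E\hat e \le (1-b)(R'-R_0)$.
\end{enumerate}

Suppose that $2(R-\rho)>3R_0$.
Then $R-\rho \ge R_0$, and $R \le \frac53R_0$ gives $\rho<R_0/6$.
Take $R'=\Delta=R_0$ and $\hat e=0$.
On $T$, we have $x \ge \eta-\rho \ge R_0$, and on $T \cap N$, we have $g \le \rho<R_0/6$.
So (i)--(iii) hold.

Suppose instead that $2(R-\rho) \le 3R_0$.
Take $R'=R$ and $\Delta=(R-\rho)^+$.
Let $\hat e=\max(e,R_0)$ where $e>0$, and $\hat e=0$ elsewhere.
Then (i) follows from \eqref{eq:e} and \eqref{eq:types}.
By \cref{lem:aux}(b), $\E\hat e \le \int_0^u\Theta$, so (iii) follows from \eqref{eq:env1}.
For (ii), consider a voter in $T \cap N$, for whom $g \le e \le \rho$.
If $e=0$, the left-hand side of (ii) is $3R_0 \ge 2\Delta$.
If $e>0$, it is non-negative and at least $2(R_0-\rho)+2R_0 \ge 2(R-\rho)$.

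Now let $\psi(y)=\bigl(3-2R'-3\max(y,R_0)\bigr)^+$.
We claim that every voter satisfies
\begin{equation} \label{eq:pointwise}
2x-g \ \ge\ 2R'-1+\psi(g)-2\hat e+2\Delta\,(\ind_T+\ind_N-1).
\end{equation}
If $\psi(g)>0$, then
\[
2x-g \ge 2-3g=2R'-1+\psi(g)+3(R_0-g)^+ .
\]
This implies \eqref{eq:pointwise} directly outside $T \cap N$, and by (ii) on $T \cap N$.
If $\psi(g)=0$, then $\max(g,R_0) \ge 1-\frac23R'>\frac35>\eta$.
Since $R_0 \le \eta$, this means $g>\eta$, so the voter is not in $N$.
In that case, \eqref{eq:pointwise} follows from (i) and $g \le 1$.

Finally, we average \eqref{eq:pointwise}.
We have $p(T)+p(N) \ge 1$, and \eqref{eq:quantile} gives $\E\psi(g) \ge \int_0^b(3-2R'-3\Theta)$.
Using (iii) and then \eqref{eq:env2},
\begin{align*}
2\mu-\E g &\ge 2R'-1+b(3-2R')-3\int_0^b\Theta-2(1-b)(R'-R_0)\\
&= 2(1-b)R_0-(1-3b)-3\int_0^b\Theta \ \ge\ 0. \qedhere
\end{align*}
\end{proof}

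\begin{proof}[Proof of \cref{thm:util}]
It remains to prove \eqref{eq:goal} for $k \ge 2$.
By \eqref{eq:e} and $u \le 1/3$, we have $\E e \le \rho/3$ and $\mu \ge 2\rho/3$.
There are three possibilities for $z$.
\begin{enumerate}[itemsep=2pt,topsep=2pt]
\item If $z \in W$, then \cref{lem:metric}(c) gives $\E g \le \mu+\E e \le \frac32\mu$.
\item If $z$ is blocked by a coalition of share more than $\tau$, then $\E g \le k\mu$ by \cref{lem:blocked}.
\item Otherwise, $z$ is solidly blocked by a coalition $T$ with $t=p(T)>1/\ell$.
If $\rho \ge 1$, then $\E g \le 1 \le \frac32\mu$.
So let $\rho<1$.
By \cref{lem:core}(a), the voters in $T$ have $g \le e \le \rho$, and thus $x \ge 1-e$.
Hence $x \ge \rho-e+(1-\rho)\ind_T$ on $V$, and
\[
\mu \ge \tfrac23\rho+t(1-\rho), \qquad \E g \le \rho+(1-t)(1-\rho).
\]
Since $(1-t)/t \le \ell-1$, we obtain $\E g \le \max(\frac32,\ell-1)\cdot\mu$. \qedhere
\end{enumerate}
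\end{proof}

We now match both terms of the bound.
Each construction uses a single metric in which all permitted candidates are bad, so it applies equally to lotteries over these candidates.

\begin{lemma} \label{lem:lb-solid}
Let $m \ge \ell$.
Every rule for $m$ candidates that satisfies the $\ell$-mutual minority criterion, and hence every rule that selects from $W$, has utilitarian distortion at least $2\ell-1$.
Its $\alpha$-percentile distortion is unbounded for every $\alpha<1-1/\ell$.
\end{lemma}

\begin{proof}
Let a share $t>1/\ell$ of the voters rank $c^*$ last, and let the others rank it first.
Then $c^*$ cannot win.
On a line, place $c^*$ and its supporters at $0$, the other voters at $1$, and the other candidates at $2$.
The ratio of utilitarian costs is $(2-t)/t$, which tends to $2\ell-1$ as $t$ decreases to $1/\ell$.
If $t<1-\alpha$, then $\cost^\alpha(c^*)=0$, while all other candidates have cost at least $1$.
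\end{proof}

\begin{lemma} \label{lem:lb-general}
For $k \ge 2$ and $\epsilon>0$, there is an election in which every member of $W$ has utilitarian distortion at least $2k+1-\epsilon$.
\end{lemma}

\begin{proof}
Let $n=m$ be large, and let $s=\lfloor \tau m \rfloor$.
The candidates are $c^*$, a set $S$ of size $s$, and a set $A$ of size $m-s-1$.
There are three groups of voters:
\[
\begin{array}{c|c|c|ccc}
 & \text{size} & \text{ranking} & d(\cdot,c^*) & d(\cdot,S) & d(\cdot,A)\\ \hline
V_1 & m-s-2 & c^* \succ S \succ A & 0&2&2\\
V_2 & s-1 & A \succ c^* \succ S & 1&3&1\\
V_3 & 3 & S \succ A \succ c^* & 1&1&1
\end{array}
\]
These are the shortest-path distances in the graph with unit edges $c^*V_2$, $c^*V_3$, $AV_2$, $AV_3$ and $SV_3$, where $V_1$ is located at $c^*$.

The coalition $V_2 \cup V_3$ has $s+2>\tau n$ members and blocks $c^*$ with witness set $A$.
The coalition $V_1 \cup V_3$ has $m-s+1>\tau n$ members and blocks every candidate in $A$ with witness set $S$.
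So $W \subseteq S$.
The cost ratio between a member of $S$ and $c^*$ is $(2m+s-4)/(s+2)$, which tends to $2k+1$ as $m \to \infty$.
\end{proof}

\subsection{$\alpha$-Percentile Metric Distortion}

For percentiles, the parameter $u$ can be read off from a ball around $c^*$.

\begin{theorem} \label{thm:perc}
Let $\alpha \ge 1-1/\ell$.
Every winner $w$ of \thrveto has $\alpha$-percentile distortion at most $5$ if $\alpha \ge 1-\frac1{2k}$, and at most $7$ otherwise.
\end{theorem}

\begin{proof}
Put $\delta=1-\alpha$, so that $\delta \le 1/\ell \le \min(\tau,1/2)$.
Let $j=1$ if $\delta \le \tau/2$, and $j=2$ otherwise.
Let $U$ consist of the $\lfloor \alpha n \rfloor+1$ voters nearest to $c^*$, and let $\xi=\cost^\alpha(c^*)$.
Since $p(\comp U)<\delta$, every coalition of share at least $\delta$ meets $U$.
By \cref{lem:metric}(b),
\begin{equation} \label{eq:U}
r(a) \le \xi+g_a(v) \qquad \text{for all } v \in U \text{ and } a \in C .
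\end{equation}
All voters in $U$ are within distance $\xi+2r(w)$ of $w$, so it suffices to show $r(w) \le (j+1)\xi$.

We first look for a candidate $z$ with $r(z) \le \xi$ that no coalition of share more than $\tau$ blocks.
We write $B=\{v \mid z \succeq_v c^*\}$.
For $k=1$, take $z=c^*$, so that $B=V$.

For $k \ge 2$, let $K=\{c \mid r(c) \le j\xi\}$ and $u=q(K)$.
If $u \ge \delta$, then $N(K)$ meets $U$ by \cref{lem:core}(b), and \eqref{eq:U} already gives $r(w) \le (j+1)\xi$.
So assume $u<\delta$, and take $z=z_u$.
By \cref{lem:aux}(a), $p(\comp B)<\delta$.
Hence $B$ meets $U$, and $r(z) \le \xi$ by \eqref{eq:U}.
Suppose that a coalition $T$ with $p(T)>\tau$ blocks $z$.
By \cref{lem:aux}(c), its witness set contains some $c \notin K$.
Every voter $v$ in the non-empty set $T \cap U$ then satisfies
\[
j\xi<r(c) \le \xi+g_c(v) \le \xi+g_z(v).
\]
For $j=2$, this contradicts $g_z \le r(z) \le \xi$.
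For $j=1$, it implies $v \notin B$.
Then $T \subseteq \comp U \cup \comp B$, so $p(T)<2\delta \le \tau$, again a contradiction.

If $z \notin W$, then it must be solidly blocked by a coalition of share more than $1/\ell$.
By \cref{lem:core}(a), some voter in $U$ prefers $w$ to $z$, and \eqref{eq:U} gives $r(w) \le \xi+r(z) \le 2\xi$.

If $z \in W$, take $\pi$ from \cref{lem:metric}(c).
Since $p(\comp U)<1/2$, there is a voter $v \in U$ with $\pi(v) \in U$.
If $j=1$, we can also require $\pi(v) \in B$: either $B=V$, or $k \ge 2$ and the three conditions exclude a share of less than $3\delta \le 3/4$.
In both cases $g_z(\pi(v)) \le (j-1)\xi$, and so
\[
r(w) \le \xi+g_w(v) \le \xi+x(\pi(v))+g_z(\pi(v)) \le (j+1)\xi . \qedhere
\]
\end{proof}

For every $\alpha \in [1/2,1)$, no deterministic rule has $\alpha$-percentile distortion below $5$ over all elections \citep{KK25}.
The bound of $7$ is tight as well.

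\begin{lemma} \label{lem:lb-perc}
Let $k \ge 2$ and $\tau/2<1-\alpha \le \tau$.
There is an election in which every member of $W$ has $\alpha$-percentile distortion at least $7$.
\end{lemma}

\begin{proof}
Choose rational numbers with $\tau/2<p_2<p_3<1-\alpha$ and $0<\epsilon<(p_3-p_2)/3$, and let $p_1=1-p_2-p_3$.
Split the candidates into classes $C_0,\ldots,C_3$ with $q(C_1)=q(C_3)=p_2+\epsilon$ and $q(C_2)=p_1+\epsilon$.
This leaves $q(C_0)=p_3-p_2-3\epsilon>0$.
The voters are as follows:
\[
\begin{array}{c|c|c|cccc}
 & \text{share} & \text{ranking} & d(\cdot,C_0) & d(\cdot,C_1) & d(\cdot,C_2) & d(\cdot,C_3)\\ \hline
V_1 & p_1 & C_1 \succ C_0 \succ C_3 \succ C_2 & 1&1&5&5\\
V_2 & p_2 & C_0 \succ C_2 \succ C_1 \succ C_3 & 1&3&3&7\\
V_3 & p_3 & C_3 \succ C_2 \succ C_1 \succ C_0 & 7&7&7&7
\end{array}
\]
Set $d(V_1,V_2)=2$ and $d(V_1,V_3)=d(V_2,V_3)=7$.
Each column satisfies the triangle inequality with these values, so shortest paths through the voters extend the table to a metric on the groups and classes.

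The coalition $V_1 \cup V_3$ has share $1-p_2>\tau$.
It blocks the members of $C_0$ with witness set $C_1$, and those of $C_2$ with witness set $C_3$.
The coalition $V_2 \cup V_3$ has share $1-p_1>\tau$, and blocks the members of $C_1$ with witness set $C_2$.
So $W \subseteq C_3$.
Since $p_1+p_2>\alpha$, the members of $C_0$ have cost $1$.
Since $p_1<1-\tau \le \alpha$, the members of $C_3$ have cost $7$.
\end{proof}

\subsection{Egalitarian Metric Distortion}

As in \citep{KK25}, the argument depends on whether the optimum Pareto-dominates the winner.

\begin{theorem} \label{thm:egal}
Every winner $w$ of \thrveto has egalitarian distortion at most $3$.
\end{theorem}

\begin{proof}
Let $\xi=\max_v x(v)$.
By \cref{lem:metric}(b), it suffices to show that $g_w \le \xi$ on $V$.
If some voter has $w \succeq_v c^*$, then $g_w \le r(w) \le \xi$ by \cref{lem:metric}.
Otherwise, all voters prefer $c^*$ to $w$.
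Then any coalition that blocks $c^*$ also blocks $w$, with the same witness set.
Hence $c^* \in W$, and \cref{lem:metric}(c) with $z=c^*$ gives $g_w \le \xi$.
\end{proof}

No deterministic rule has egalitarian distortion below $3$ \citep{AFJV25}.
Parts 1--3 of \cref{thm:main} are \cref{thm:util,thm:perc,thm:egal}.
Part 4 follows from \cref{lem:lb-solid,lem:lb-general,lem:lb-perc} and the two cited lower bounds.

\section{Conclusion and Future Directions}
\label{sec:conclusion}

The welfare cost of minority protection depends on how small a coalition may be and still veto.
Once that threshold is fixed, solid coalitions can be given full proportional power at no further cost.
Extending this power to all coalitions above the threshold adds exactly $2$ to the optimal utilitarian distortion.

Three questions remain open.
First, \cref{thm:main} covers all integer values $k \le \ell$, but not $1<k<2$, where only supermajorities may block without being solid.
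Using $k=2$ in their place gives the utilitarian bound $\max(5,2\ell-1)$, which is optimal for $\ell \ge 3$; we do not know the optimum for $\ell<3$.
Second, the bound $2\ell-1$ is tight for every $m \ge \ell$, but we have shown $2k+1$ to be tight only as $m \to \infty$.
Third, for $k \ge 2$, our polynomial-time rule attains the utilitarian and egalitarian bounds, and we do not know whether the percentile bounds can also be attained efficiently.

\appendix
\section{A Polynomial-Time Rule}
\label{apx:algorithm}

For $k=1$, \thrveto runs in polynomial time, because the complement of a solid witness set is one of the at most $nm$ suffixes of the voters' rankings.
For $k \ge 2$, we know no efficient test for membership in $W$.
The proof of \cref{thm:util} lets us avoid such a test.

\begin{theorem}
For rational $2 \le k \le \ell$, one can find in polynomial time a member of $\TVC_{k,\ell}$ with utilitarian distortion at most $\beta=\max(2k+1,2\ell-1)$ and egalitarian distortion at most $3$.
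\end{theorem}

\begin{proof}
We maintain a set $X \subseteq W$.
Initially, it contains one member of the proportional veto core, obtained from \cref{lem:matching}(a).
In each round, let $w$ win \pluveto on $X$.
For each $c^*$, test whether some consistent $d$ satisfies $\cost^+(w)-\beta\,\cost^+(c^*) \ge 1$.
This is a linear program in the distances, as in \citep{GKM17}.
If all of these programs are infeasible, then $w$ has distortion at most $\beta$, and we return it.

Otherwise, take a solution, scale it so that $r(w)=1$, and compute $u$ and $z=z_u$ as in \cref{sec:util}.
This takes polynomial time: $b$ is the endpoint of an interval defined by piecewise linear conditions, and $u$ is $b$ or is found by comparing at most $m$ rational numbers.
Cases 2 and 3 in the proof of \cref{thm:util} use only that $w \in W$, and case 1 applies whenever $z \in X$.
Since $w$ violates the bound $\beta$, none of these cases occurs, so $z \in W \setminus X$.
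We add $z$ to $X$ and repeat.
There are at most $m$ rounds.

The output is not Pareto dominated, since the coalition $V$ would block it.
The first case in the proof of \cref{thm:egal} therefore gives the egalitarian bound.
\end{proof}

\end{document}
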